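\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Gnp}{\mathbb G_{n,p}}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\pto}{\overset{\mathrm p}{\to}}
\newcommand{\emb}{\hookrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title[Maximum tree extension counts at all densities]
{Maximum tree extension counts in random graphs:\\ all trees and all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
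Let $M_n$ be the largest number of copies of a fixed rooted tree $T$ that are rooted at one vertex of $\Gnp$. Ara\'ujo, Griffiths, \v{S}ileikis and Warnke found the asymptotics of $M_n$ for all $T$ when $p(1-p)n\gg\log n$, and for two families of trees when $1\ll pn\ll\log n$. We prove a law of large numbers for the centered maximum for every $T$ and every $p$ with $pn\ge n^{-o(1)}$ and $(1-p)n^2\to\infty$. Neither condition can be dropped. For $pn\ll\log n$ a recursion along $T$ gives the order of $M_n$, and an optimization problem over weighted trees gives its asymptotic value.
\end{abstract}
\maketitle

\section{Introduction}

A local statistic of a random graph attaches a number to each vertex, and one of the first things to ask is how large these numbers get. For the degrees of the binomial random graph $\Gnp$ the answer is classical~\cite{Bol}. This paper gives the answer for the number of copies of a fixed tree that grow out of a vertex.

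Let $T$ be a tree with root $\rho$, root degree $a$, height $h$ and $e_T\ge1$ edges. A \emph{$T$-extension} of a vertex $v$ is an injective homomorphism from $T$ to $\Gnp$ that sends $\rho$ to $v$. Write $X_v$ for their number, $\mu_T$ and $\sigma_T^2$ for the mean and variance of $X_v$, and
\[
M_n:=\max_{v\in[n]}X_v,\qquad \lambda:=pn,\qquad q:=1-p.
\]
Ara\'ujo, Griffiths, \v{S}ileikis and Warnke \cite[Theorem~1]{AGSW} proved that, for every $T$,
\begin{equation}\label{eq:dense}
\frac{M_n-\mu_T}{\sigma_T\sqrt{2\log n}}\pto1\qquad\text{if } pqn\gg\log n.
\end{equation}
In that range only the degree of the root matters. They showed that several mechanisms compete when $1\ll\lambda\ll\log n$, determined the winner for paths and for spherically symmetric trees of height two, and left general trees open. We answer the following questions.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Does a law of large numbers like \eqref{eq:dense} hold without the assumption $pqn\gg\log n$?
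\item What is the asymptotic value of $M_n$ for an arbitrary tree when $\lambda\ll\log n$?
\item How explicit can this value be made?
\end{enumerate}

\subsection{When does $M_n$ obey a law of large numbers?}
Let $I(x,y):=y\log(y/x)-y+x$ be the Poisson rate function, with $I(x,0)=x$, and $I(0,y)=\infty$ for $y>0$.

\begin{theorem}[Maximum for general trees, whole range]\label{thm:all}
Fix a rooted tree $T$. If $pn\ge n^{-o(1)}$ and $qn^2\to\infty$, then
\[
\frac{M_n-\mu_T}{\beta_n}\pto1
\]
for a deterministic sequence $\beta_n>0$, which can be chosen as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item If $\lambda\ll\log n$, then $\beta_n=\alpha_n$, as defined in \eqref{eq:alpha} below.
\item If $\lambda\asymp\log n$, then $\beta_n=((1+\xi)^a-1)\lambda^{e_T}$, where $\xi>0$ solves $I(\lambda,(1+\xi)\lambda)=\log n$.
\item If $pqn\gg\log n$, then $\beta_n=\sigma_T\sqrt{2\log n}$.
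\item If $qn=O(\log n)$, then $\beta_n=a\xi qn^{e_T}$, where $\xi\in(0,1]$ solves $I(qn,(1-\xi)qn)=\min\{qn,\log n\}$.
\end{enumerate}
\end{theorem}

Case (c) is \eqref{eq:dense}, and case (b) was known for $\lambda\sim C\log n$ with $C>1$ \cite[Corollary~3]{AGSW}. The main work is in case (a). Remark~\ref{rem:ends} describes what happens outside the range of the theorem, and shows that both hypotheses are needed.

\subsection{What is the maximum in the sparse case?}\label{sec:defs}
Suppose that
\begin{equation}\label{eq:sparse}
n^{-o(1)}\le\lambda\ll\log n.
\end{equation}
This includes $p=c/n$ and allows $\lambda\to0$. Following \cite{AGSW}, define
\[
\theta_1:=\log\frac{\log n}{\lambda},\qquad
\theta_{j+1}:=\log\Bigl(1+\frac{\theta_j}{\lambda}\Bigr),\qquad
k_j:=\frac{\log n}{\theta_j},\qquad D:=k_1.
\]
Here $D$ is the asymptotic maximum degree, and \eqref{eq:sparse} says that $\theta_1\to\infty$ and $D\to\infty$.

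The idea behind our formula is as follows. A vertex with nearly the most extensions is the root of a tree $S$ of bounded size. At each vertex of $S$ hangs an unusually large bush, of which only the generation sizes matter. Since there are $n$ possible roots, the bushes together may have probability about $1/n$. An extension places the top of $T$ inside $S$ and the rest in the bushes.

We now make this precise. A \emph{leaf} is a vertex without children. For a vertex $u\ne\rho$ of $T$, let $u^-$ be its parent, let $T_u$ be the subtree formed by $u$ and its descendants, and let $e(u):=|V(T_u)|$. Call $u$ \emph{linear} if $T_u$ has exactly one leaf, and \emph{nonlinear} otherwise. A \emph{trunk} of a rooted tree is a subtree $R$ that contains the root and none of the leaves. Let $\partial R$ be the set of vertices outside $R$ whose parent is in $R$. An \emph{embedding} $\varphi:R\emb S$ of rooted trees is an injection that preserves the root and the parent relation.

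A \emph{profile} is a vector $z\in[0,\infty)^h$. Its \emph{cost}, and its \emph{weight} for a vertex $u\neq\rho$, are
\[
c(z):=\theta_1z_1+\sum_{j=2}^hI(\lambda z_{j-1},z_j),\qquad
w_u(z):=\begin{cases}z_{e(u)}&\text{if $u$ is linear,}\\ z_1\lambda^{e(u)-1}&\text{otherwise.}\end{cases}
\]
A \emph{design} $(S,z)$ is a finite rooted tree $S$ of height less than $h$, with a profile $z(s)$ for every $s\in S$. Its cost is $\sum_sc(z(s))$, and its \emph{value} is
\[
F(S,z):=\sum_{R\text{ trunk of }T}\ \sum_{\varphi:R\emb S}\ \prod_{u\in\partial R}w_u\bigl(z(\varphi(u^-))\bigr).
\]
Set
\begin{equation}\label{eq:alpha}
\alpha_n:=\sup\{F(S,z):(S,z)\text{ is a design of cost at most }\log n\}.
\end{equation}
To describe the order of $\alpha_n$, let $\bar w_u:=k_{e(u)}$ if $u$ is linear and $\bar w_u:=D\lambda^{e(u)-1}$ otherwise. Let $m_u:=D$ if $u$ is a leaf, and define recursively
\begin{equation}\label{eq:m}
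m_u:=\max\Bigl\{\bar w_u,\ \prod_{v:\,v^-=u}m_v\Bigr\},\qquad m_T:=\prod_{u:\,u^-=\rho}m_u.
\end{equation}

\begin{theorem}[Maximum for general trees, sparse case]\label{thm:sparse}
Fix a rooted tree $T$. If \eqref{eq:sparse} holds, then
\[
M_n/\alpha_n\pto1,
\]
and $e_T^{-e_T}m_T\le\alpha_n\le2^{e_T}m_T$ for large $n$.
\end{theorem}

\subsection{How explicit is the answer?}
In the two most familiar parts of the sparse range, \eqref{eq:alpha} reduces to maximizing a polynomial over a simplex of fixed dimension. Call a trunk $R$ of $T$ \emph{reduced} if each leaf of $R$ other than $\rho$ has at least two children in $T$. One example is the trunk $R_0$ formed by $\rho$ and all nonlinear vertices. We write $\log^{(j)}$ for the $j$ times iterated logarithm.

\begin{theorem}[Polynomial form]\label{thm:poly}
For every rooted tree $T$ there is a finite rooted tree $S_T$ with the following properties.
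\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\log\log n\ll\lambda\ll\log n$, then
\begin{equation}\label{eq:hubs}
\alpha_n\sim\max_x\sum_{R\text{ reduced}}D^{|\partial R|}\lambda^{e_T-e_R-|\partial R|}\sum_{\varphi:R\emb S_T}\ \prod_{u\in\partial R}x_{\varphi(u^-)},
\end{equation}
where $x$ ranges over the probability vectors on $V(S_T)$.
\item If $\lambda\asymp1$, then
\[
\alpha_n\sim\kappa_T\prod_{u\in\partial R_0}\frac{\log n}{\log^{(e(u)+1)}n},\qquad
\kappa_T:=\max_x\sum_{\varphi:R_0\emb S_T}\ \prod_{u\in\partial R_0}x_{\varphi(u^-),e(u)},
\]
where $x$ ranges over the probability vectors on $V(S_T)\times[h]$.
\end{enumerate}
\end{theorem}

For example, let the root have two children, which have one child and two children respectively, all three being leaves. Then
\[
\alpha_n\sim\begin{cases}
\dfrac4{27}\cdot\dfrac{(\log n)^3}{(\log\log n)^2\log\log\log n}&\text{if }\lambda\asymp1,\\[4mm]
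\displaystyle\max_{0\le x\le1}\bigl\{D^2\lambda^3x^2+D^3\lambda\,x(1-x)^2\bigr\}&\text{if }\log\log n\ll\lambda\ll\log n.
\end{cases}
\]
Our results also locate the point at which the maximum degree stops determining $M_n$.

\begin{corollary}\label{cor:threshold}
Suppose that $T$ has a nonlinear vertex and that \eqref{eq:sparse} holds. Let
\[
\gamma_T:=\max_{R\ne\{\rho\}\text{ reduced}}\frac{|\partial R|-a}{e_R+|\partial R|-a}\in(0,1).
\]
Then $M_n/(D^a\lambda^{e_T-a})$ tends in probability to $1$ if $\lambda\gg D^{\gamma_T}$, and to $\infty$ if $\lambda\ll D^{\gamma_T}$.
\end{corollary}

\subsection{Background and discussion}
The concentration of extension counts was studied by Spencer~\cite{Spe} and by \v{S}ileikis and Warnke~\cite{SW}. The latter ask for which rooted graphs and which $p$ the centered maximum obeys a law of large numbers \cite[Problem~2]{SW}. Theorem~\ref{thm:all} and Remark~\ref{rem:ends} treat this problem for trees with one root. For limit distributions in much denser random graphs see \cite{AGSW,VZ}.

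The closest earlier work is \cite{AGSW}. For $1\ll\lambda\ll\log n$ it proves Theorem~\ref{thm:sparse} for paths rooted at an end, where $\alpha_n=k_{e_T}$, and for spherically symmetric trees of height two. Its Remark~3 predicts the answer for further trees of height two in two subranges, which we confirm in Remark~\ref{rem:two}. For constant $\lambda$, the size of the largest ball of radius $r$ is closely related to the case of a path. Its order was found by Garapaty, Lokshtanov, Maji and Pothen~\cite{GLMP}, and its asymptotic value $\log n/\log^{(r+1)}n$ by Frieze and Raut~\cite{FR}; see also~\cite{FKRSV}.

We take three ideas from \cite{AGSW}: the recursion for $k_j$, the passage to a Galton--Watson tree, and the separation of typical, intermediate and large degrees. The main new ingredient is the cost function $c$. It is homogeneous and subadditive, so large degrees and long pendant paths can draw on one budget, and bushes can be split or merged at no extra cost. This lets us treat every tree in the whole sparse range by one argument.

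We do not solve the optimization problem \eqref{eq:alpha} in closed form. Rooted graphs with cycles, and in particular \cite[Problem~1]{AGSW}, are not addressed here.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about Poisson trees, and Section~\ref{sec:reduction} transfers tail bounds from these trees to $\Gnp$. Section~\ref{sec:opt} studies the problem \eqref{eq:alpha}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}, Theorem~\ref{thm:poly} and Corollary~\ref{cor:threshold} in Section~\ref{sec:poly}, and Theorem~\ref{thm:all} in Section~\ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $L:=\log n$. Inequalities are claimed for large $n$ only, implicit constants may depend on $T$ and on other fixed parameters, and \emph{whp} means with probability tending to $1$. We pass to subsequences whenever this is convenient.

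Let $\cT$ be the Galton--Watson tree with offspring distribution $\Po(\lambda)$. For $x\in\cT$, let $Z_j(x)$ be the number of descendants of $x$ at distance $j$, and let $d(x):=Z_1(x)$. For a rooted tree $G$, let $f_T(G)$ be the number of embeddings $T\emb G$.

\subsection{Poisson probabilities}
For $x,y\ge0$ we have
\begin{equation}\label{eq:leg}
I(x,y)=\sup_{\tau\in\mathbb R}\{\tau y-(\e^\tau-1)x\},
\end{equation}
and the supremum is attained at $\tau$ if $y=\e^\tau x$. Hence $I$ and $c$ are nonnegative, positively homogeneous of degree one, and subadditive. By Stirling's formula, for integers $y\ge0$,
\begin{equation}\label{eq:point}
\frac{\e^{-I(x,y)}}{3\sqrt{y+1}}\le\Pr(\Po(x)=y)\le\e^{-I(x,y)}.
\end{equation}
If $\lambda=O(L)$, then Chernoff's bound and a first moment estimate give
\begin{equation}\label{eq:crude}
\Pr\bigl(d(x)>L^2\text{ for some $x\in\cT$ of depth less than }2h\bigr)=O(n^{-2}),
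\end{equation}
and whp $\Gnp$ has maximum degree at most $L^2$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:atyp}
Fix $\delta\in(0,1)$ and suppose that $\lambda\to\infty$. Let $H$ be the set of $x\in\cT$ of depth less than $h$ with $|d(x)-\lambda|>\delta\lambda$. Then whp $H$ is empty. Moreover, there is $C=C(\delta)$ such that $\sum_{x\in H}(d(x)+\lambda)\le CL$ with probability $1-O(n^{-2})$.
\end{lemma}

\section{Trees: reduction to a Poisson tree}\label{sec:reduction}

The following lemma adapts \cite[Lemmas~17 and~18]{AGSW}, which assume $\lambda\to\infty$ and use binomial offspring.

\begin{lemma}[Reduction to a Poisson tree]\label{lem:transfer}
Fix $\gamma\in(0,1)$. Suppose that $\lambda=O(L)$, and let $k=k(n)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\Pr(f_T(\cT)\ge k)\ge n^{-1+\gamma}$, then whp $M_n\ge k$.
\item If $\Pr(f_T(\cT)>k)=o(1/n)$, $k\to\infty$ and $k\ge(1+\gamma)\lambda^{e_T}$, then whp $M_n\le k$.
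\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq[n]$ have size at least $n-n^{1-\gamma/4}$. Explore $\Gnp[U]$ from a vertex by breadth-first search up to depth $h$, ordering children by their labels. Call an ordered rooted tree of height at most $h$ \emph{small} if each vertex has at most $L^2$ children. The probability that the search produces a given small tree is a product of at most $L^{2h+1}$ binomial point probabilities. Each of them is the corresponding $\Po(\lambda)$ probability times $1+O(L^2n^{-\gamma/4})$. So, uniformly, each small tree arises with $1+o(1)$ times the probability that it is the first $h$ generations of $\cT$.

(i) Run $\lceil n^{1-\gamma/2}\rceil$ searches in turn, each on the set of vertices not yet discovered, and stop if a tree is not small. No pair inside that set has been exposed, and at most $n^{1-\gamma/4}$ vertices are removed before we stop. By \eqref{eq:crude}, given the past, each search finds a small tree with $f_T\ge k$ with probability at least $n^{-1+\gamma}/2$. Hence the probability that all the trees are small and have $f_T<k$ tends to $0$. A tree that is not small requires a vertex of degree greater than $L^2$, and whp there is none.

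(ii) Take $U=[n]$. By a union bound, whp the search tree of every vertex has $f_T\le k$. This gives $X_v\le k$ whenever the ball of radius $h$ around $v$ induces a tree. If it does not, then all its vertices are within distance $2h$ of a cycle of length at most $2h+1$. Put $t:=k^{1/e_T}$. The expected number of vertices of degree greater than $t$ within distance $2h$ of such a cycle is
\[
O\bigl(\max\{1,\lambda\}^{4h+1}\bigr)\cdot\Pr\bigl(\Bin(n,p)>t-4h-1\bigr).
\]
This tends to $0$, by Chernoff's bound if $\lambda\to\infty$ and by Markov's inequality if $\lambda=O(1)$. So whp the remaining vertices $v$ also satisfy $X_v\le t^{e_T}=k$.
\end{proof}

\section{The optimization problem}\label{sec:opt}

We assume \eqref{eq:sparse} throughout Sections~\ref{sec:opt}--\ref{sec:poly}. Thus $\lambda$, $|\log\lambda|$, $\theta_1$ and $D$ are all $o(L)$, and $D/\lambda=\e^{\theta_1}/\theta_1\to\infty$.

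\subsection{Profiles}
Define the \emph{shift} of a profile by $\sigma z:=(z_1/(\lambda+\theta_1),z_1,\dots,z_{h-1})$.

\begin{lemma}\label{lem:profile}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item We have $\max\{1,\lambda\}k_j\le k_{j+1}\le(\lambda+\theta_1)k_j$. In particular $k_h\le L^h$.
\item Every profile satisfies $z_j\le k_jc(z)/L$. For each $j$ some profile of cost $L$ has $z_j=k_j$.
\item Every profile satisfies $c(\sigma z)\le c(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda+\theta_1\le L$ we have $\theta_2\le\theta_1$, and by induction $\theta_j$ is nonincreasing. Now (a) follows from $x/(1+x)\le\log(1+x)\le x$ with $x=\theta_j/\lambda$. Taking $\tau=\theta_i$ in \eqref{eq:leg} gives
\begin{equation}\label{eq:tele}
I(\lambda x,y)\ge\theta_iy-\theta_{i-1}x,\qquad\text{with equality if }y=(\lambda+\theta_{i-1})x.
\end{equation}
Summing over $2\le i\le j$ yields $c(z)\ge\theta_jz_j$. Equality holds if $z_i=(\lambda+\theta_{i-1})z_{i-1}$ for $2\le i\le j$ and $z_i=\lambda z_{i-1}$ for $i>j$. This proves (b). Part (c) is clear for $h=1$. For $h\ge2$, the equality case of \eqref{eq:tele} shows that the first two terms of $c(\sigma z)$ add up to $\theta_2z_1\le\theta_1z_1$. The other terms also occur in $c(z)$.
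\end{proof}

\subsection{The order of $\alpha_n$}
A \emph{cut} of $T_u$ is a set of its vertices that meets every path from $u$ to a leaf exactly once. Thus a cut is $\{u\}$, or $\partial Q$ for a trunk $Q$ of $T_u$. Let $\ell(u)$ be the number of leaves of $T_u$. From \eqref{eq:m} and Lemma~\ref{lem:profile}(a) we get
\begin{equation}\label{eq:mfacts}
m_u\ge\bar w_u\ge D\lambda^{e(u)-1},\qquad m_u\ge D^{\ell(u)},\qquad
\prod_{v\in A}m_v\le m_u\ \text{ for every cut $A$ of $T_u$.}
\end{equation}
In the same way $m_T=\max_R\prod_{u\in\partial R}\bar w_u=\max_R\prod_{u\in\partial R}m_u$, where $R$ ranges over the trunks of $T$.

We shall need more general weights. Given functions $W_u:V(S)\to[0,\infty)$, define $F[S,W]$ like $F(S,z)$, with $W_u(s)$ in place of $w_u(z(s))$. Write $\|W_u\|:=\sum_sW_u(s)$. By Lemma~\ref{lem:profile}(b), the weights of a design of cost at most $tL$ satisfy
\begin{equation}\label{eq:norm}
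\|w_u\|\le t\bar w_u.
\end{equation}
Let $R$ be a trunk of $T$ or of some $T_v$. An embedding of $R$ is determined by the images of the leaves of $R$, and each of these leaves has a child in $\partial R$. Therefore
\begin{equation}\label{eq:prod}
\sum_{\varphi:R\emb S}\ \prod_{u\in\partial R}W_u(\varphi(u^-))\le\prod_{u\in\partial R}\|W_u\|.
\end{equation}
There are at most $2^{e_T}$ trunks. Expanding the products and using \eqref{eq:prod}, we obtain a stability estimate that does not depend on the size of $S$: for $\zeta\le1$,
\begin{equation}\label{eq:stab}
F[S,W+E]\le F[S,W]+8^{e_T}\zeta m_T\qquad\text{if }\|W_u\|\le2m_u\text{ and }\|E_u\|\le\zeta m_u\text{ for all }u.
\end{equation}

\begin{lemma}\label{lem:order}
We have $e_T^{-e_T}m_T\le\alpha_n\le2^{e_T}m_T$. In particular $\alpha_n\to\infty$ and $\alpha_n\gg\lambda^{e_T}$. A design of cost at most $tL$, where $t\ge1$, has value at most $t^{e_T}\alpha_n$.
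\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:norm} and \eqref{eq:prod}. For the lower bound, let $S$ be a trunk $R$ with $\prod_{u\in\partial R}\bar w_u=m_T$. For each $u\in\partial R$, Lemma~\ref{lem:profile}(b) gives a profile of cost $L/e_T$ with $w_u=\bar w_u/e_T$. Place it at $u^-$, adding up profiles placed at the same vertex. The total cost is at most $L$ by subadditivity, and the identity embedding contributes at least $e_T^{-e_T}m_T$. Next, $m_T\ge D$ and $m_T\ge D^a\lambda^{e_T-a}\gg\lambda^{e_T}$. The last claim follows by dividing all profiles by $t$.
\end{proof}

\subsection{Bounded designs suffice}

\begin{lemma}\label{lem:prune}
For every $\delta>0$ there is a constant $K_0$ such that, for large $n$, some design with at most $K_0$ vertices has cost at most $L$ and value at least $(1-\delta)\alpha_n$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and let $(S,z)$ be any design of cost at most $L$. Let $t(s)L$ be the total cost of the subtree $S_s$ formed by $s$ and its descendants. The root and the vertices with $t(s)\ge\eta$ form a subtree $S'$ with at most $h/\eta$ vertices. For $r\in S$, let $\pi(r)$ be the vertex of $S'$ nearest to $r$, and let $j(r)\ge0$ be its distance from $r$. For $s\in S'$ define
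\[
z'(s):=\sum_{r:\,\pi(r)=s}\sigma^{j(r)}z(r).
\]
By subadditivity and Lemma~\ref{lem:profile}(c), the design $(S',z')$ has cost at most $L$. In view of Lemma~\ref{lem:order}, it suffices to prove that $F(S,z)\le F(S',z')+O(\eta m_T)$.

Group the terms $(R,\varphi)$ of $F(S,z)$ by the trunk $\varphi^{-1}(S')$ and the restriction of $\varphi$ to it. This gives $F(S,z)\le F[S',W]$, where $W_u(s):=w_u(z(s))+G_u(s)$ and
\[
G_u(s):=\sum_{\substack{r\notin S'\\ r\text{ child of }s}}\ \sum_{Q\text{ trunk of }T_u}\ \sum_{\varphi:Q\emb S_r}\ \prod_{v\in\partial Q}w_v\bigl(z(\varphi(v^-))\bigr).
\]
If $u$ is linear, then $W_u(s)$ is the sum of $z_{e(u)-j(r)}(r)$ over all $r$ with $\pi(r)=s$ and $j(r)<e(u)$. Hence $W_u(s)\le z'_{e(u)}(s)=w_u(z'(s))$.

If $u$ is nonlinear, then $W_u(s)\le w_u(z'(s))+G_u(s)$, and \eqref{eq:norm} and \eqref{eq:prod} give
\[
\|G_u\|\le\sum_Q\sum_rt(r)^{|\partial Q|}\prod_{v\in\partial Q}\bar w_v.
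\]
Here $r$ runs over the vertices outside $S'$ with parent in $S'$, so $t(r)<\eta$ and $\sum_rt(r)\le1$. By \eqref{eq:mfacts}, a trunk $Q$ with $|\partial Q|\ge2$ contributes at most $\eta m_u$. If $\partial Q=\{v\}$, then $v$ is nonlinear and $e(v)<e(u)$, and $Q$ contributes at most $D\lambda^{e(v)-1}$. For $\lambda\ge1/\eta$ this is at most $\eta D\lambda^{e(u)-1}\le\eta m_u$. For $\lambda<1/\eta$ it is at most $D\eta^{-e_T}\le\eta D^2\le\eta m_u$. So $\|G_u\|\le2^{e_T}\eta m_u$, and \eqref{eq:stab} completes the proof.
\end{proof}

\section{Trees: the sparse case}\label{sec:sparse}

Theorem~\ref{thm:sparse} follows from two tail estimates, whose proofs fill the rest of this section.

\begin{proposition}\label{prop:upper}
For every $\eps>0$ we have $\Pr(f_T(\cT)>(1+\eps)\alpha_n)=o(1/n)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For every $\eps>0$ there is $\gamma>0$ such that $\Pr(f_T(\cT)\ge(1-\eps)\alpha_n)\ge n^{-1+\gamma}$.
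\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Combine the two propositions with Lemma~\ref{lem:transfer}. The conditions on $k$ in part (ii) of that lemma, and the bounds on $\alpha_n$, are given by Lemma~\ref{lem:order}.
\end{proof}

\subsection{The cost of a subtree}
Fix $\delta\in(0,1)$, and put
\[
\omega:=\min\{\theta_1,\log D\},\qquad\eta:=\omega^{-7h},\qquad K:=\omega^{7h+1}.
\]
Then $\omega\to\infty$, $\log K=o(\theta_1)$, $K=o(D)$ and $K\log L=o(L)$. We record two more estimates:
\begin{equation}\label{eq:omega}
\theta_1\le3\omega\quad\text{if }\lambda\ge1/L,\qquad\qquad k_h\le\omega^{3h}D\quad\text{if }\lambda<\omega^2.
\end{equation}
Indeed, if $\lambda\ge1/L$, then $\theta_1\le2\log L\le3\log D$, which gives the first. If also $\lambda<\omega^2$, then $k_{j+1}\le(\omega^2+3\omega)k_j$ by Lemma~\ref{lem:profile}(a), which gives the second. If $\lambda<1/L$, then $\theta_j\ge\log(1/\lambda)\ge\theta_1/2$ by induction on $j$, so $k_h\le2D$.

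Let $S$ be a subtree of $\cT$ that contains the root and has height less than $h$. For $s\in S$, let $z_j^S(s)$ be the number of descendants of $s$ at distance $j$ that are reached through a child of $s$ outside $S$. This makes $(S,z^S)$ a design.

\begin{lemma}\label{lem:budget}
With probability $1-o(1/n)$, every such design with $|S|\le K$ has cost at most $(1+\delta)L$.
\end{lemma}

\begin{proof}
By \eqref{eq:crude} we need only consider profiles with integer entries at most $L^{2h}$. Up to isomorphism there are at most $K^K(L^{2h}+1)^{hK}=\e^{o(L)}$ such designs $(S,z)$ with $|S|\le K$. Fix one of cost greater than $(1+\delta)L$, and put $z_0(s):=1$.

If $\xi\sim\Po(\lambda)$, then $\E[\xi(\xi-1)\cdots(\xi-d+1)g(\xi-d)]=\lambda^d\,\E g(\xi)$ for every $g\ge0$. Applying this at each vertex of $S$, we see that the expected number of embeddings $S\emb\cT$ that produce the profiles $z$ equals
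\[
\lambda^{|S|-1}\prod_{s\in S}\prod_{j=1}^h\Pr\bigl(\Po(\lambda z_{j-1}(s))=z_j(s)\bigr)
\le L^K\exp\Bigl(-\sum_{s\in S}\sum_{j=1}^hI(\lambda z_{j-1}(s),z_j(s))\Bigr).
\]
Take $\tau:=\theta_1-2\log K=(1-o(1))\theta_1$ in \eqref{eq:leg}. This gives $I(\lambda,z_1)\ge\tau z_1-L/K^2$. So the double sum is at least $(\tau/\theta_1)(1+\delta)L-L/K$, and the expectation is at most $n^{-1-\delta+o(1)}$. A union bound finishes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $\lambda<\omega^2$ for all $n$, or that $\lambda\ge\omega^2$ for all $n$. We work on the event of Lemma~\ref{lem:budget}, and in the second case also on the event $\sum_{x\in H}d(x)\le CL$ of Lemma~\ref{lem:atyp}. The rest of the argument is deterministic.

Call $x\in\cT$ \emph{big} if it has depth less than $h$ and $Z_j(x)>\eta k_j$ for some $j\le h$. By Lemma~\ref{lem:profile}(b), the profile $(Z_1(x),\dots,Z_h(x))$ of a big vertex costs more than $\eta L$. If $\lceil2/\eta\rceil$ big vertices had the same depth, then together with their ancestors they would form a subtree with at most $K$ vertices and cost greater than $2L$. This is excluded. So the root, the big vertices and their ancestors form a subtree $S$ with $|S|\le1+h^2\lceil2/\eta\rceil\le K$. Write $z:=z^S$. The design $(S,z)$ has cost at most $(1+\delta)L$. Applying Lemma~\ref{lem:budget} to the root alone also shows that each of the first $h$ generations of $\cT$ has at most $2k_h$ vertices.

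Let $u\ne\rho$ be a vertex of $T$, and let $s\in S$ have the same depth as $u^-$. Let $W_u(s)$ count the copies of $T_u$ hanging from $s$, that is, the pairs consisting of a child $x$ of $s$ and an embedding of $T_u$ in the subtree rooted at $x$. Here we require $x\notin S$ unless $u$ is a leaf. For all other $s$ put $W_u(s):=0$. In any embedding $T\emb\cT$, the non-leaf vertices that are mapped into $S$ form a trunk. Therefore
\[
f_T(\cT)\le F[S,W].
\]
We claim that there are functions $E_u\ge0$ with
\begin{equation}\label{eq:claim}
W_u(s)\le(1+\delta)^{e_T}w_u(z(s))+E_u(s)\qquad\text{and}\qquad\|E_u\|=o(m_u).
\end{equation}
Given this, \eqref{eq:norm}, \eqref{eq:stab} and Lemma~\ref{lem:order} yield
\[
f_T(\cT)\le(1+\delta)^{e_T^2}\bigl(F(S,z)+o(m_T)\bigr)\le\bigl((1+\delta)^{e_T^2+e_T}+o(1)\bigr)\alpha_n,
\]
which proves the proposition if $\delta$ is small.

It remains to prove \eqref{eq:claim}. If $u$ is a leaf, let $E_u(s)$ be the number of children of $s$ in $S$. Then $\|E_u\|\le K=o(D)$. If $u$ is linear and not a leaf, then $W_u(s)\le z_{e(u)}(s)$ and we take $E_u:=0$. So let $u$ be nonlinear. In a copy counted by $W_u(s)$, every non-leaf vertex of $T_u$ is mapped to a vertex outside $S$ of depth less than $h$. Such a vertex is not big.

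\smallskip
\emph{Case 1: $\lambda<\omega^2$.} We take $E_u:=W_u$. Choose the images of the $\ell:=\ell(u)\ge2$ leaves of $T_u$ one at a time. The first has at most $2k_h$ choices, and it determines $s$ and the image of $u$. Each later leaf descends from a non-leaf vertex of $T_u$ whose image is already determined, so it has at most $\eta k_h$ choices. By \eqref{eq:omega} and \eqref{eq:mfacts},
\[
\|W_u\|\le2\eta^{\ell-1}k_h^\ell\le2\omega^{-h(4\ell-7)}D^\ell=o(m_u).
\]

\emph{Case 2: $\lambda\ge\omega^2$.} Here $L=\theta_1D\le3\omega D$ by \eqref{eq:omega}. Given a copy, \emph{mark} each non-leaf vertex of $T_u$ whose image has more than $(1+\delta)\lambda$ children. At most $z_1(s)((1+\delta)\lambda)^{e(u)-1}$ copies have no marked vertex, and this is at most the first term in \eqref{eq:claim}. Let $E_u(s)$ count the other copies.

For each of them, the smallest subtree $Q$ containing $u$ and all marked vertices is a trunk of $T_u$ whose leaves are marked. We fix $Q$ and count the corresponding copies for all $s$ together. Let $v$ be a leaf of $Q$, with $d_v$ children in $T$. The number of ways to choose the images of $v$ and of its children is at most
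\[
\sum_{x\in H\setminus S}d(x)^{d_v}\le CL(\eta D)^{d_v-1}=
\begin{cases}o(D^{d_v})&\text{if }d_v\ge2,\\ o(D\lambda)&\text{if }d_v=1.\end{cases}
\]
These choices determine $s$ and the image of $Q$. Every other vertex of $\partial Q$ has at most $D$ possible images. Every vertex of $T_u$ outside $Q\cup\partial Q$ has an unmarked parent, and so has at most $2\lambda$ possible images.

Form a cut $A$ of $T_u$ from $\partial Q$ as follows: for each leaf $v$ of $Q$ with $d_v=1$, replace the child of $v$ by $v$. Each replacement multiplies $\prod_{v\in\partial Q}D\lambda^{e(v)-1}$ by $\lambda$. So our count is
\[
o\Bigl(\prod_{v\in A}D\lambda^{e(v)-1}\Bigr)=o(m_u)
\]
by \eqref{eq:mfacts}. Summing over $Q$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of the lower bound}
We may assume that $\lambda\to\infty$ or $\lambda=O(1)$. Call $u$ \emph{active} if $u$ is linear or $\lambda\to\infty$. Fix $\delta\in(0,1)$ and an integer $N>e_T$, and put $\lambda':=\lambda/(N+1)$. A \emph{bush} is a root with $\Po(\lambda')$ children, each of which starts an independent copy of $\cT$. It \emph{realizes} a profile $y$ if, for every active $u$, at least $(1-\delta)^2w_u(y)$ copies of $T_u$ hang from its root.

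\begin{lemma}\label{lem:bush}
Uniformly over profiles $y$ with $c(y)\le L$, a bush realizes $y$ with probability at least $\exp(-c(y)-o(L))$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the size of generation $j$ of the bush, and let $y_j':=\lceil y_j\rceil+1$. By Lemma~\ref{lem:profile} we have $y_j'\le L^h+2$ and $(N+1)y_1'\le(N+1)(D+2)\le L$. Hence
\[
I(\lambda',y_1')\le y_1'\log(y_1'/\lambda')+\lambda'\le\theta_1y_1'+\lambda=\theta_1y_1+o(L).
\]
For $j\ge2$, subadditivity and $1\le y_i'-y_i\le2$ give
\[
I(\lambda y_{j-1}',y_j')\le I(\lambda y_{j-1},y_j)+O(\lambda+|\log\lambda|+1)=I(\lambda y_{j-1},y_j)+o(L).
\]
Let $\mathcal A$ be the event that $Y_j\ge y_j$ for all $j\le h$. By \eqref{eq:point},
\[
\Pr(Y_1=y_1',\ \mathcal A)\ge\Pr(Y_j=y_j'\text{ for all }j\le h)\ge\exp(-c(y)-o(L)).
\]
On $\mathcal A$ the requirement holds for all linear $u$, so we are done if $\lambda=O(1)$.

Suppose that $\lambda\to\infty$, and condition on $Y_1=y_1'$. Call a child of the root \emph{good} if, for every $u$, its subtree admits at least $(1-\delta)\lambda^{e(u)-1}$ embeddings of $T_u$. By the first part of Lemma~\ref{lem:atyp}, applied with a smaller constant in place of $\delta$, each child is good with probability $1-o(1)$. By Markov's inequality, the event $\mathcal A'$ that at least $(1-\delta)y_1'$ children are good has conditional probability at least $1/2$. Both $\mathcal A$ and $\mathcal A'$ are increasing in the independent offspring numbers below the root. By Harris' inequality~\cite{Har} they are positively correlated. On $\mathcal A\cap\mathcal A'$ the bush realizes $y$.
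\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take the design of Lemma~\ref{lem:prune} and multiply its profiles by $1-\delta$. We obtain a design $(S,z)$ with $|S|\le K_0$, cost at most $(1-\delta)L$ and value at least $(1-\delta)^{e_T+1}\alpha_n$. Let $F^*$ be its value after the weights of inactive vertices are set to zero. An inactive vertex $u$ has $\|w_u\|=O(D)=o(m_u)$, so $F^*=F(S,z)-o(m_T)$ by \eqref{eq:stab}.

Give each non-root vertex of $\cT$ an independent uniform colour from $\{0,1,\dots,N\}$. The numbers of children of each colour are then independent $\Po(\lambda')$ variables. We embed $S$ from the root downwards, always using the first available children of colour $0$. Since $|S|\le K_0$ and $\lambda+|\log\lambda|=o(L)$, this succeeds with probability $n^{-o(1)}$. Given success, identify $S$ with its image. At each $s\in S$, the children of colours $1,\dots,N$ and their descendants form $N$ bushes, and all $N|S|$ bushes are independent. By Lemma~\ref{lem:bush} and the homogeneity of $c$, the probability that for every $s$ all bushes at $s$ realize $z(s)/N$ is at least
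\[
\exp\Bigl(-\sum_{s\in S}Nc(z(s)/N)-o(L)\Bigr)\ge n^{-1+\delta-o(1)}.
\]

Suppose that this happens. Choose a trunk $R$ and an embedding $\varphi:R\emb S$. Assign to each $u\in\partial R$ a bush at $\varphi(u^-)$, using distinct bushes for distinct $u$. There are at least $(N-e_T)^{|\partial R|}$ such assignments. Then choose a copy of each $T_u$ hanging from the root of its bush. The result is an embedding of $T$, and different choices give different embeddings. Hence
\[
f_T(\cT)\ge\bigl((1-\delta)^2(1-e_T/N)\bigr)^{e_T}F^*\ge(1-\eps)\alpha_n
\]
if $\delta$ is small and $N$ is large. So we may take $\gamma:=\delta/2$.
\end{proof}

\section{The polynomial form}\label{sec:poly}

We first bound the number of variables. Let $S_T$ be the complete $2^{e_T}e_T^{e_T+2}$-ary tree of height $h-1$.

\begin{lemma}\label{lem:finite}
Fix labels $j(u)\in[h]$, and coefficients $a_R\ge0$ for the reduced trunks $R$. For a finite rooted tree $S$ and a probability vector $x$ on $V(S)\times[h]$, let
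\[
P(S,x):=\sum_{R\text{ reduced}}a_R\sum_{\varphi:R\emb S}\ \prod_{u\in\partial R}x_{\varphi(u^-),j(u)}.
\]
Then the supremum of $P(S,x)$ over all $S$ and $x$ is attained with $S=S_T$.
\end{lemma}

\begin{proof}
We may assume that $A:=\max_Ra_R>0$. Fix $S$, which we may enlarge so that $T$ embeds in it, and let $x$ maximize $P=P(S,\cdot)$. As in Lemma~\ref{lem:order}, $P(x)\ge e_T^{-e_T}A$. Let $s$ be a non-root vertex, and let $t$ be the total mass of $x$ on $S_s$. If the image of $\varphi$ meets $S_s$, then some non-root leaf of $R$ is mapped into $S_s$. Since $R$ is reduced, the corresponding monomial has at least two factors indexed in $S_s$. By \eqref{eq:prod}, these monomials contribute at most $2^{e_T}e_T^2At^2$ in total.

If $t=0$, we can therefore delete $S_s$ without changing $P(x)$. If $0<t<1$, set the variables on $S_s$ to zero and divide the others by $1-t$. All monomials have degree at least one, so maximality gives
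\[
(1-t)P(x)\ge P(x)-2^{e_T}e_T^2At^2.
\]
Hence $t\ge1/(2^{e_T}e_T^{e_T+2})$. Vertices of depth at least $h$ occur in no monomial and carry no mass. So the tree that remains after the deletions embeds in $S_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:finite}, it is enough to prove both formulas with the supremum over all finite rooted trees $S$ in place of $S_T$.

(i) The profile $z_j=xD\lambda^{j-1}$ has cost $xL$ and weights $w_u=xD\lambda^{e(u)-1}$. Since $\sum_{u\in\partial R}(e(u)-1)=e_T-e_R-|\partial R|$, this shows that $\alpha_n$ is at least the right-hand side of \eqref{eq:hubs}.

Conversely, fix $\tau\in(0,1]$. By \eqref{eq:leg}, every profile satisfies $z_j\le(1+\tau)\lambda z_{j-1}+c(z)/\tau$ for $j\ge2$. Iterating,
\[
z_j\le(1+\tau)^h\lambda^{j-1}z_1+O(\lambda^{j-2}c(z)).
\]
Consider a design of cost at most $L$, and put $x_s:=z_1(s)/D$, so that $\sum_sx_s\le1$. Then $w_u(z(s))\le(1+\tau)^hx_sD\lambda^{e(u)-1}+E_u(s)$ with $\|E_u\|=O(\lambda^{e(u)-2}L)$. This is $o(m_u)$ because $\lambda\gg\log\log n\ge\theta_1$. By \eqref{eq:stab}, and since $\tau$ is arbitrary, $\alpha_n$ is at most $1+o(1)$ times the supremum in \eqref{eq:hubs} with all trunks included in the sum. If $R$ is not reduced, delete a non-root leaf of $R$ that has only one child in $T$. This gives a trunk whose coefficient is $\lambda$ times that of $R$. All coefficients are at most $m_T$, so by \eqref{eq:prod} the trunk $R$ contributes at most $m_T/\lambda=o(\alpha_n)$.

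(ii) Here $\theta_j\sim\log^{(j+1)}n$, so $k_1\ll k_2\ll\dots\ll k_h\ll L$. Let $\ell$ be the number of leaves of $T$, and let $R\ne R_0$ be a trunk. If $\partial R$ contains a nonlinear vertex, then $|\partial R|<\ell$ and $\prod_{u\in\partial R}\bar w_u=O(L^{\ell-1})=o(D^\ell)$. Otherwise $\partial R$ arises from $\partial R_0$ by moving some vertices down their paths, and $\prod_{u\in\partial R}\bar w_u\ll\prod_{u\in\partial R_0}\bar w_u$. In both cases $R$ contributes $o(m_T)$ to any design of cost at most $L$. So only $R_0$ matters.

Given a probability vector $x$, Lemma~\ref{lem:profile}(b) and subadditivity provide a design of cost at most $L$ with $z_j(s)\ge x_{s,j}k_j$ for all $s$ and $j$. This proves the lower bound. For the upper bound, fix a small $\delta>0$ and take $\tau=\theta_j+\log\delta$ in \eqref{eq:leg}. Since $\lambda\e^\tau=\delta(\lambda+\theta_{j-1})\le2\delta\theta_{j-1}$, we get
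\[
I(\lambda z_{j-1},z_j)\ge(1-\delta)\theta_jz_j-2\delta\theta_{j-1}z_{j-1},
\]
and hence $c(z)\ge(1-3\delta)\sum_j\theta_jz_j$. So in a design of cost at most $L$, the numbers $x_{s,j}:=z_j(s)/k_j$ sum to at most $1/(1-3\delta)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The coefficient of $R$ in \eqref{eq:hubs}, divided by that of $\{\rho\}$, is $D^{|\partial R|-a}/\lambda^{e_R+|\partial R|-a}$. If $\lambda\gg D^{\gamma_T}$, then Theorem~\ref{thm:poly}(i) applies, and this ratio tends to $0$ for all reduced $R\ne\{\rho\}$. Hence $\alpha_n\sim D^a\lambda^{e_T-a}$. If $\lambda\ll D^{\gamma_T}$, then some ratio tends to infinity, and $m_T\gg D^a\lambda^{e_T-a}$ by \eqref{eq:mfacts}. Now apply Theorem~\ref{thm:sparse}.
\end{proof}

\begin{remark}\label{rem:two}
Let $T$ have height two, with the children of the root having $2\le b_1\le\dots\le b_a$ children. Then all trunks are reduced and all weights depend only on $z_1$, so \eqref{eq:hubs} holds throughout \eqref{eq:sparse}. The trunks correspond to sets $J\subseteq[a]$, and have coefficients $\prod_{i\in J}D^{b_i}\prod_{i\notin J}D\lambda^{b_i}$. The set $J=\emptyset$ dominates if $\lambda\gg D^{1-1/b_a}$, and $J=[a]$ dominates if $\lambda\ll D^{1-1/b_1}$. These are the two predictions of \cite[Remark~3]{AGSW}, and \eqref{eq:hubs} also covers the range between them.
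\end{remark}

\section{Trees: the remaining edge probabilities}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Every subsequence has a further subsequence to which one of the four cases applies. So it suffices to treat these cases, since for general $p$ one can then take $\beta_n$ to be a median of $M_n-\mu_T$. Case (a) follows from Theorem~\ref{thm:sparse}, because $\mu_T\le\lambda^{e_T}=o(\alpha_n)$. Case (c) is \eqref{eq:dense}.

\smallskip
\emph{Case} (b). We may assume that $\lambda/L$ converges, so that $\xi$ tends to a positive limit. Fix a small $\delta>0$, and let $d$ be the degree of the root of $\cT$. By Lemma~\ref{lem:atyp}, with probability $1-O(n^{-2})$ we have $|H|=O(1)$ and $d(x)=O(\lambda)$ for all $x$ of depth less than $h$. Then $O(\lambda^{e_T-1})$ embeddings map a non-root vertex into $H$. Counting the other embeddings vertex by vertex gives
\[
d^a((1-\delta)\lambda)^{e_T-a}-O(\lambda^{e_T-1})\le f_T(\cT)\le d^a((1+\delta)\lambda)^{e_T-a}+O(\lambda^{e_T-1}).
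\]
By \eqref{eq:point} and the definition of $\xi$, we have $\Pr(d>(1+\xi+\delta)\lambda)=o(1/n)$, and $\Pr(d\ge(1+\xi-\delta)\lambda)\ge n^{-1+\gamma}$ for some $\gamma>0$. Since $\delta$ is arbitrary, Lemma~\ref{lem:transfer} gives $M_n/((1+\xi)^a\lambda^{e_T})\pto1$. It remains to subtract $\mu_T\sim\lambda^{e_T}$.

\smallskip
\emph{Case} (d). Let $\bar d(v)$, $\bar\delta$, $\bar\Delta$ and $\bar e$ be the degree of $v$, the minimum degree, the maximum degree and the number of edges in the complement of $\Gnp$. Write $(n)_k$ for the falling factorial, and consider the $(n-1)_{e_T}$ injections $V(T)\to[n]$ that send $\rho$ to $v$. At most $\bar\Delta^2n^{e_T-2}$ of them map two given edges of $T$ to non-edges. By Bonferroni's inequalities, uniformly in $v$,
\[
X_v=(n-1)_{e_T}-a\bar d(v)(n-2)_{e_T-1}-2(e_T-a)\bar e\,(n-3)_{e_T-2}+O(\bar\Delta^2n^{e_T-2}).
\]
Since $qn^2\to\infty$, we have $2\bar e/(qn^2)\pto1$. Also whp $\bar\Delta\le L^2$, and whp $\bar\Delta\le3$ if $qn\le n^{-1/2}$, so $\bar\Delta^2/(qn^2)\pto0$. Finally $\mu_T=(n-1)_{e_T}-(e_T+o(1))qn^{e_T}$. Altogether,
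\[
\frac{M_n-\mu_T}{aqn^{e_T}}-\Bigl(1-\frac{\bar\delta}{qn}\Bigr)\pto0.
\]
As $\xi$ is bounded away from $0$, it remains to see that $\bar\delta/(qn)-(1-\xi)\pto0$. If $qn\le L/2$, then $\xi=1$ and whp $\bar\delta=0$. So we may assume that $qn\asymp L$. In this range $\Pr(\bar\delta\le k)$ tends to $0$ or $1$ according as $n\Pr(\Bin(n-1,q)\le k)$ tends to $0$ or $\infty$ \cite[Theorems~3.1 and~3.2]{Bol}. For fixed $x\in(0,1)$ we have $\Pr(\Bin(n-1,q)\le xqn)=\exp(-I(qn,xqn)+o(L))$, and the claim follows.
\end{proof}

\begin{remark}[The two ends of the range]\label{rem:ends}
Let $g(k)$ be the largest number of $T$-extensions of a vertex in a tree with $k$ edges. Adding a twin of a leaf shows that $g(k)>g(k-1)$ for $k\ge e_T$. We use the results of Erd\H{o}s and R\'enyi~\cite{ER} on small components. If $n^{-1/k}\ll\lambda\ll n^{-1/(k+1)}$, then whp every component is a tree with at most $k$ edges and all such trees occur, so whp $M_n=g(k)$. If $\lambda\asymp n^{-1/k}$ with $k\ge e_T$, then $M_n$ takes each of the values $g(k-1)$ and $g(k)$ with probability bounded away from $0$, so no sequence $\beta_n$ exists.

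If $qn^2\to c\in(0,\infty)$, then $\Gnp$ misses no edge, or exactly one edge, each with probability bounded away from $0$. In the first case $M_n-\mu_T\sim ce_Tn^{e_T-2}$. In the second, $M_n$ is smaller by $(2(e_T-a)+o(1))n^{e_T-2}$. So again no sequence $\beta_n$ exists, unless $T$ is a star rooted at its center.
\end{remark}

\appendix
\section{A deferred routine proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:atyp}]
Let $g(d):=d+\lambda$ if $|d-\lambda|>\delta\lambda$, and $g(d):=0$ otherwise. The function $I(1,y)/(1+y)$ is bounded away from $0$ on $\{y\ge0:|y-1|\ge\delta\}$. So there is $t=t(\delta)>0$ with $I(\lambda,d)\ge2tg(d)$ for all $d$. Let $V_j$ be the sum of $g(d(x))$ over all $x\in\cT$ of depth less than $j$, and let $a_j:=\E\,\e^{tV_j}$. Then $a_0=1$. With $\xi\sim\Po(\lambda)$, the branching property and \eqref{eq:point} give
\[
a_{j+1}=\E\bigl[\e^{tg(\xi)}a_j^{\xi}\bigr]\le\e^{\lambda(a_j-1)}+\e^{-t\lambda}\sum_{d\ge0}(\e^{-t}a_j)^d.
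\]
Since $\lambda\to\infty$, induction yields $a_j=1+O(\lambda^j\e^{-t\lambda})$ for $j\le h$. Thus $a_h=1+o(1)$. Now $V_h=\sum_{x\in H}(d(x)+\lambda)$, and Markov's inequality gives
\[
\Pr(V_h>2L/t)\le a_hn^{-2}\qquad\text{and}\qquad
\Pr(H\ne\emptyset)=\Pr(V_h\ge\lambda)\le\frac{a_h-1}{\e^{t\lambda}-1}\to0.\qedhere
\]
\end{proof}

\end{document}
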